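\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\vep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathfrak E}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Inviscid limit of compressible viscoelastic equations]{A short proof of the vanishing viscosity limit for compressible viscoelastic equations in half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu, Wang and Xie proved that solutions of the three-dimensional compressible viscoelastic equations in a half space, under the no-slip or the Navier-slip condition, obey Sobolev bounds independent of the viscosity and converge to solutions of elastodynamics. We give a shorter proof. The Piola identity turns both boundary value problems into one variational equation without boundary terms. The uniform bounds then follow from one linear energy inequality and one ordinary differential equation in time. The same energy inequality gives uniqueness and convergence, with a rate that is linear in the viscosity. We also include the construction of the viscous solutions.
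\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in the Eulerian coordinates}
This paper deals with a slightly viscous, compressible neo-Hookean fluid that fills $\Omega=\{x\in\mathbb R^3:x_3>0\}$. Its density $\varrho$, velocity $u$ and deformation gradient $\mathbb F$ satisfy
\begin{equation}\label{euler}
\begin{cases}
\p_t\varrho+\Div(\varrho u)=0,\qquad \p_t\mathbb F+u\cdot\nabla\mathbb F=\nabla u\,\mathbb F,\\
\p_t(\varrho u)+\Div(\varrho u\otimes u)=\Div\sigma,\\
\sigma=\varrho\,\mathbb F\mathbb F^\top-\varrho^\gamma I+\vep\big(\mu(\nabla u+\nabla u^\top)+\lambda\Div u\,I\big).
\end{cases}
\end{equation}
Here $\gamma>1$, $\mu>0$, $2\mu+3\lambda>0$ and $0<\vep\le1$. On the wall $\Gamma=\{x_3=0\}$ one imposes either the no-slip condition $u=0$ or the Navier-slip condition $u_3=0$, $\sigma_{i3}=-\kappa\vep u_i$ $(i=1,2)$. The constant $\kappa$ may have either sign. Our purpose is to simplify the proof of the theorem of Gu, Wang and Xie \cite{GWX} on the limit $\vep\to0$.

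\subsection{Reformulation in the Lagrangian coordinates}
Let $\eta$ be the flow map of $u$, issued from a diffeomorphism $\eta_0$ of $\overline\Omega$ with $\mathbb F_0\circ\eta_0=\nabla\eta_0$. Set
\begin{gather*}
v=\eta_t,\quad F=\nabla\eta,\quad J=\det F,\quad a=a(F)=JF^{-\top},\quad \rho=(\varrho_0\circ\eta_0)J_0,\\
q=\rho^\gamma J^{-\gamma},\quad P=P(\rho,F)=\rho F-qa,\quad \nabla_\eta\phi=\nabla\phi\,F^{-1},\quad \Div_\eta\phi=\operatorname{tr}\nabla_\eta\phi .
\end{gather*}
The reference density $\rho$, written $\tilde\rho_0$ in \cite{GWX}, does not depend on time. One has $\varrho\circ\eta=\rho/J$ and $\mathbb F\circ\eta=F$, and \eqref{euler} becomes
\begin{equation}\label{lag}
\rho v_t=\Div\Sigma,\qquad \Sigma=P+\vep\big(\mu(\nabla_\eta v+\nabla_\eta v^\top)+\lambda\Div_\eta v\,I\big)a,
\end{equation}
with $(\eta,v)|_{t=0}=(\eta_0,v_0)$. The conditions on $\Gamma$ read as follows.

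\smallskip\noindent\textbf{Type I.} No-slip condition:
\begin{equation}\label{bc1}
v=0.
\end{equation}
\textbf{Type II.} Navier-slip condition:
\begin{equation}\label{bc2}
v_3=0,\qquad \Sigma_{i3}+\kappa\vep a_{33}v_i=0\quad(i=1,2).
\end{equation}
In both cases $\eta_3=0$ on $\Gamma$. Hence $ae_3=\p_1\eta\times\p_2\eta=a_{33}e_3$ and $J=a_{33}F_{33}$ there, and $a_{33}>0$ as long as $J>0$. For $\vep=0$, \eqref{lag} is the system of elastodynamics. Condition \eqref{bc2} then reduces to $v_3=F_{13}=F_{23}=0$, which is equivalent to $v\cdot ae_3=0$, $|ae_3|^2Fe_3=Jae_3$.

We recall some earlier work. For the Navier--Stokes equations, bounds independent of the viscosity are available in conormal spaces under the Navier condition \cite{MR}, whereas the no-slip condition creates a strong boundary layer. Elasticity changes this picture. The inviscid limit of incompressible viscoelasticity was treated in the plane in \cite{CLLM} and with a free boundary in \cite{GL}. Wang and Xie \cite{WX} handled the compressible no-slip problem in a half plane, using conormal spaces. The work closest to ours is \cite{GWX}, which covers three dimensions and both boundary conditions in ordinary Sobolev spaces. For the boundary layer equations that arise when the deformation gradient degenerates, see \cite{LWXZ}. Local existence is studied in \cite{DH} for elastodynamics and in \cite{LM} for viscoelasticity with fixed viscosity.

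\subsection{Main results}
We write $Q_T=(0,T)\times\Omega$, $\|\cdot\|_k$ for the norm of $H^k(\Omega)$, and $(\cdot,\cdot)$ for the $L^2(\Omega)$ pairing. Let $\p=(\p_t,\nabla)$ and $\p^\alpha=\p_t^{\alpha_0}\p_1^{\alpha_1}\p_2^{\alpha_2}\p_3^{\alpha_3}$. At a fixed time we put
\[
\tn{u}_k^2=\sum_{|\alpha|\le k}\|\p^\alpha u\|_0^2,\qquad \an{u}_k=\|u\|_{L^\infty}+\tn{\p u}_{k-1}.
\]
Fix an integer $m\ge4$, and let $\mathcal I=\{\alpha:|\alpha|=m,\ \alpha_3=0\}$ be the set of tangential indices of top order. With
\[
N(t)=\tn{(v,\,F-I,\,\vep\nabla v)}_m ,
\]
the energy functional of \cite{GWX} is
\begin{equation}\label{energy}
\begin{split}
\E^\vep(t)={}&\tn{\eta-x}_m^2+\vep\tn{\nabla^2\eta}_{m-1}^2+\sum_{\alpha\in\mathcal I}\|\p^\alpha(F,v,q)\|_0^2\\
&+\int_0^t\Big(N^2+\vep\sum_{\alpha\in\mathcal I}\|\p^\alpha\nabla v\|_0^2\Big)\,ds .
\end{split}
\end{equation}
The initial time derivatives $v^{(\ell)}=\p_t^\ell v(0)$, $\ell\le m$, are computed recursively from \eqref{lag}. The data are \emph{compatible} if $\p_t^\ell$ of \eqref{bc1}, or of \eqref{bc2}, holds at $t=0$ for $0\le\ell\le m-1$. The traction is understood as the normal trace of a field with square integrable divergence. Unless we say otherwise, constants, including those implicit in $\ls$, depend only on $m,\gamma,\mu,\lambda,\kappa$ and on the numbers $c_0,C_0$ below.

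\begin{theorem}\label{T1}
Let $m\ge4$. Assume that the data $(\rho^\vep,\eta_0^\vep,v_0^\vep)$, $0<\vep\le1$, are compatible and satisfy
\begin{equation}\label{H}
0<c_0\le\rho^\vep\le C_0,\qquad \E^\vep(0)\le C_0,\qquad J_0^\vep\ge c_0,\qquad \|\nabla\rho^\vep\|_{m-1}\le C_0 .
\end{equation}
Then there are $T_0>0$ and $C_1$, independent of $\vep$, such that \eqref{lag} with \eqref{bc1} or \eqref{bc2} has a unique solution $(\eta^\vep,v^\vep)$ on $[0,T_0]$, and $\sup_{[0,T_0]}\E^\vep\le C_1$.
\end{theorem}

\begin{rmk}
The subtraction of $x$ and $I$ in \eqref{energy}, and the last two conditions in \eqref{H}, make explicit the standing conventions of \cite{GWX}. The lower bound for $J_0$ is (3.2) there, and the $H^m$ regularity of the density is used there in the proof of Lemma 3.4.
\end{rmk}

\begin{theorem}\label{T2}
Assume in addition that $\|\rho^\vep-\rho\|_0+\|\eta_0^\vep-\eta_0\|_0+\|v_0^\vep-v_0\|_0\to0$ as $\vep\to0$. Then the problem with $\vep=0$ and data $(\rho,\eta_0,v_0)$ has a unique classical solution $(\eta,v)$ on $[0,T_0]$. It satisfies $\sup_{[0,T_0]}\E^0\le C_1$ and
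\begin{equation}\label{conv}
\lim_{\vep\to0}\,\sup_{[0,T_0]}\big(\|\eta^\vep-\eta\|_m+\|v^\vep-v\|_{m-1}\big)=0 .
\end{equation}
Moreover, for all small $\vep$,
\begin{equation}\label{rate}
\sup_{[0,T_0]}\big(\|\eta^\vep-\eta\|_1+\|v^\vep-v\|_0\big)\ls\vep+\|\rho^\vep-\rho\|_0+\|\eta_0^\vep-\eta_0\|_1+\|v_0^\vep-v_0\|_0 .
\end{equation}
\end{theorem}

\begin{rmk}
These are Theorems 1.1 and 1.2 of \cite{GWX}, with the rate \eqref{rate} added. In both theorems uniqueness holds in the class
\begin{equation}\label{class}
\eta-x\in W^{2,\infty}(Q_T)\cap H^2(Q_T),\qquad \inf J>0,
\end{equation}
which contains all nondegenerate solutions of bounded energy.
\end{rmk}

\subsection{Comments on the main results and strategies of the proofs}
The proof in \cite{GWX} combines a basic energy estimate, a pressure estimate, a term-by-term tangential estimate and a normal estimate. It relies on Korn's inequality, on fractional trace estimates, and finally on compactness. We keep the division into tangential and normal derivatives. We also keep the key observation of \cite{GWX} that the matrix in front of $\p_3^2\eta$ is positive definite. The rest is replaced by three points.

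First, the Piola identity moves the wall friction into the interior and makes the viscous form coercive pointwise. The two boundary conditions then differ only in the space of test functions, and no Korn or trace inequality enters the estimates.

Second, we never split the elastic stress $P$. It is the gradient of a stored energy, so every tangential derivative of $\eta$ solves a symmetric linear wave equation with strong damping. So does the difference of two solutions. One energy inequality therefore gives the tangential bounds, uniqueness and convergence.

Third, an $L^1$ bound in time for $N$ already controls all coefficients and remainders. It then improves itself to an $L^2$ bound, and the Cauchy--Schwarz inequality closes the argument.

The tools are classical. Energy estimates for elastodynamics based on G{\aa}rding's inequality, with the remaining derivatives recovered from the equation, are developed by Dafermos and Hrusa \cite{DH}. Our rewriting of the viscous term is the usual proof of Korn's first inequality. Null Lagrangians and energy comparison were applied to viscous limits of polyconvex elastodynamics by Lattanzio and Tzavaras \cite{LT}.

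Section 2 collects the tools, and Section 3 contains the whole uniform estimate. In Section 4 we prove the theorems. That section includes local existence for fixed $\vep$, a step not written out in \cite{GWX}.

\section{Preliminaries}

\subsection{Product estimates}
\begin{lemma}\label{Lprod}
The following hold at each fixed time.
\begin{enumerate}
\item[(i)] $\tn{fu}_j\ls\an f_k\tn u_j$ for $k\ge2$ and $0\le j\le k$.
\item[(ii)] Let $\Phi$ be smooth near a compact set containing the range of $Z$, and let $\an Z_k\le K$ with $k\ge2$. Then $\an{\Phi(Z)}_k\le C_K$ and $\an{\Phi(Z)}_{k+1}\le C_K(1+\an Z_{k+1})$.
\item[(iii)] $\|[\p^\alpha,f]u\|_0\ls\an f_{m-1}\tn u_{k-1}+\an f_k\tn u_2$ for $k\in\{m-1,m\}$ and $|\alpha|\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Sobolev embedding, $\|fu\|_0\ls\|f\|_r\|u\|_s$ for integers $r,s\ge0$ with $r+s\ge2$. With Leibniz' rule this gives (i), and the first bound of (ii) for $k=2$. The rest of (ii) follows by induction, applying (i) to $\p\Phi(Z)=\Phi'(Z)\p Z$. The terms in (iii) are $\p^\beta f\,\p^{\alpha-\beta}u$ with $\beta\ne0$. If $|\beta|\le m-1$, take $r=m-1-|\beta|$ and $s=k-1-|\alpha-\beta|$, so that $r+s\ge m-2\ge2$. If $|\beta|=m$, take $r=0$ and $s=2$.
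\end{proof}

\subsection{Geometric identities}
Let $V=H_0^1(\Omega;\mathbb R^3)$ and $\kappa=0$ for Type I, and let $V=\{\phi\in H^1:\phi_3|_\Gamma=0\}$ for Type II. A \emph{test function} is a smooth element of $V$ with bounded support. Test functions are dense in $V$.

Let $\zeta\in W^{2,\infty}_{\rm loc}(\overline\Omega)$ with $\zeta_3|_\Gamma=0$. The Piola identity $\Div a(\nabla\zeta)=0$ gives
\begin{equation}\label{piola}
\int_\Omega a(\nabla\zeta):\nabla\phi=-\int_\Gamma a_{33}(\nabla\zeta)\,\phi_3
\end{equation}
for every Lipschitz $\phi$ with bounded support. For a test function $\phi$ we deduce
\[
(a_t,\nabla\phi)=0,\qquad \int_\Gamma a_{33}\,v\cdot\phi=-\int_\Omega\sum_k a_{3k}\p_k(v\cdot\phi),
\]
the second identity by using $(v\cdot\phi)e_3$ in \eqref{piola}. Also $a_t=(\Div_\eta v\,I-\nabla_\eta v^\top)a$, so
\[
\Sigma=P+\vep\big(\mu\nabla_\eta v+(\mu+\lambda)\Div_\eta v\,I\big)a-\vep\mu a_t .
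\]
Write $\D\phi=(\phi,\nabla\phi)$, and identify a matrix field $M$ with $(0,M)$. Define symmetric matrices $B_\circ(F)$ and $B(F)$, smooth on $\{\det F>0\}$, by
\begin{align*}
B_\circ\nabla u:\nabla\phi&=J\big(\mu\nabla_\eta u:\nabla_\eta\phi+(\mu+\lambda)\Div_\eta u\,\Div_\eta\phi\big),\\
B\D u\cdot\D\phi&=B_\circ\nabla u:\nabla\phi+\kappa\textstyle\sum_k a_{3k}\p_k(u\cdot\phi).
\end{align*}
By Green's formula, each of the two boundary value problems is equivalent to
\begin{equation}\label{weak}
v(t)\in V,\qquad(\rho v_t,\phi)+(P,\nabla\phi)+\vep(B\D v,\D\phi)=0\quad\text{for all test functions }\phi .
\end{equation}
In the interior this says $\rho v_t=\Div(P+\vep B_\circ\nabla v)$. The identities above are polynomial in $\eta$ and may be differentiated in $t$. Hence the recursion for $v^{(\ell)}$ and the compatibility conditions amount to
\begin{equation}\label{compat}
v^{(\ell)}\in V\ \text{ and }\ \p_t^\ell\text{ of \eqref{weak} holds at }t=0,\qquad 0\le\ell\le m-1 .
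\end{equation}

\begin{lemma}\label{Lcoer}
Suppose that $\eta_3|_\Gamma=0$, that $\rho,J\ge1/K$, and that $\|(\rho,F)\|_{W^{1,\infty}(\Omega)}\le K$. Then $A=P_F(\rho,F)$ is symmetric, and for some $c,C>0$ depending on $K$,
\begin{align}
&(A\nabla w,\nabla w)\ge c\|\nabla w\|_0^2-C\|w\|_0^2\qquad\text{if }w\in H^1,\ w_3|_\Gamma=0,\label{gA}\\
&B\D w\cdot\D w\ge c|\nabla w|^2-C|w|^2 .\label{gB}
\end{align}
The symmetric $3\times3$ matrices given by $\mathcal A\xi=(A(\xi\otimes e_3))e_3$ and $\mathcal B\xi=(B_\circ(\xi\otimes e_3))e_3$ satisfy $\mathcal A,\mathcal B\ge cI$.
\end{lemma}

\begin{proof}
Since $\mu>0$ and $\mu+\lambda>0$, the matrix $B_\circ$ is positive definite. This gives \eqref{gB} and the bound for $\mathcal B$. Next, $P=W_F$ for $W=\frac12\rho|F|^2+\rho^\gamma J^{1-\gamma}/(\gamma-1)$. So $A$ is symmetric, and
\[
AM:M=\rho|M|^2+\gamma qJ^{-1}(a:M)^2-q\,(a'(F)M):M .
\]
The last term is $-q\frac{d^2}{ds^2}\det(F+sM)|_{s=0}$. It vanishes when $M$ has rank one, whence $\mathcal A\ge\rho I$. For \eqref{gA} we may take $w$ smooth with bounded support. Use \eqref{piola} with $\zeta=\eta+sw$ and $\phi=qw$, and differentiate at $s=0$:
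\[
\int_\Omega q\,(a'(F)\nabla w):\nabla w=-\int_\Omega(a'(F)\nabla w):(w\otimes\nabla q).
\]
The right side is at most $C\|\nabla w\|_0\|w\|_0$, and \eqref{gA} follows.
\end{proof}

\subsection{A linear energy estimate}
We use three standard facts from \cite[Chapters 1 and 3]{LiMa}, with $T\le1$.
\begin{enumerate}
\item[(F1)] If $z\in L^2(0,T;V)$ and $(\rho z)_t\in L^2(0,T;V')$, then $z\in C([0,T];L^2)$ and $\frac d{dt}(\rho z,z)=2\langle(\rho z)_t,z\rangle$.
\item[(F2)] Let $b$ be a bounded bilinear form on $V$ with $b(\phi,\phi)\ge c\|\phi\|_1^2-C\|\phi\|_0^2$. Given $z(0)\in L^2$ and $L\in L^2(0,T;V')$, the equation $(\rho z)_t+b(z,\cdot)=L$ has a unique solution in $L^2(0,T;V)$. Its norm is bounded by a multiple of $\|z(0)\|_0+\|L\|_{L^2(0,T;V')}$, uniformly in $T$.
\item[(F3)] Any functions $u^{(j)}\in H^{m+1-j}(\Omega)$, $0\le j<m$, are the traces $\p_t^ju(0)$ of some $u\in H^{m+1}(Q_1)$, whose norm is controlled by theirs.
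\end{enumerate}

\begin{lemma}\label{Llin}
Let $0\le\vep\le1$ and $T\le1$. Let $A(t,x)$ be symmetric, let $\rho,1/\rho,A,A_t,B$ be bounded, and assume \eqref{gA} and \eqref{gB}. Suppose that $w\in H^1(0,T;H^1)$, $w_3|_\Gamma=0$, $w_t\in L^2(0,T;V)$, and
\begin{equation}\label{lin}
\tfrac d{dt}(\rho w_t,\phi)+(A\nabla w,\nabla\phi)+\vep(B\D w_t,\D\phi)+(f,\phi)+(g+\vep h,\D\phi)=0
\end{equation}
for all $\phi\in V$, where $f,g,g_t,h\in L^2(Q_T)$. Then $e=\|w_t\|_0^2+\|w\|_1^2$ satisfies
\[
\sup_{[0,T]}e+\vep\int_0^T\|\nabla w_t\|_0^2\le CR,\qquad
R=e(0)+\|g(0)\|_0^2+\Big(\int_0^T\big(\|f\|_0+\|g_t\|_0\big)\Big)^2+\vep\int_0^T\|h\|_0^2,
\]
where $C$ depends only on the assumed bounds for the coefficients.
\end{lemma}

\begin{proof}
By (F1) we may take $\phi=w_t$, which gives
\begin{multline*}
\frac d{dt}\Big[\tfrac12(\rho w_t,w_t)+\tfrac12(A\nabla w,\nabla w)+(g,\D w)\Big]+\vep(B\D w_t,\D w_t)\\
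=\tfrac12(A_t\nabla w,\nabla w)+(g_t,\D w)-(f,w_t)-\vep(h,\D w_t).
\end{multline*}
Note that $\|g(t)\|_0^2\ls R$ and $\|w(t)\|_0^2\ls e(0)+\int_0^te$. Integrating, and using \eqref{gA}, \eqref{gB} and Young's inequality, we get
\[
e(t)+\vep\int_0^t\|\nabla w_t\|_0^2\le C\Big(R+\big(R\sup_{[0,T]}e\big)^{1/2}+\int_0^te\Big).
\]
Gronwall's inequality removes the last term, and Young's inequality absorbs the middle one.
\end{proof}

\section{Viscosity-Independent a priori Estimates}

For $\vep>0$, call a solution of \eqref{weak} \emph{regular} if $\eta_0-x\in H^{m+1}$, $\D v\in H^m(Q_T)$ and $\inf J>0$. All derivatives of $\eta-x$ of order at most $m+1$ then belong to $C([0,T];L^2)$. For $\p_t^mv$ this follows from (F1) and \eqref{weak}; the others have their time derivative in $L^2(Q_T)$. Directly from \eqref{energy},
\begin{equation}\label{top}
\vep\tn{\eta-x}_{m+1}^2\ls\E^\vep(t).
\end{equation}

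\begin{proposition}\label{Pmain}
There are constants $\delta\in(0,1]$ and $C_1$ with the following property. If a regular solution on $[0,T]$, $T\le1$, has data satisfying \eqref{H}, and if
\begin{equation}\label{boot}
\int_0^TN\,dt\le\delta,
\end{equation}
then $\sup_{[0,T]}\E^\vep\le C_1$.
\end{proposition}

We assume these hypotheses for the rest of the section.

\subsection{Lower order estimates}
Since $|F_0|\ls1$ and $J_0\ge c_0$, there is a constant $d>0$ such that every matrix within distance $2d$ of a value of $F_0$ has determinant at least $c_0/2$. As $\|F_t\|_{L^\infty}\ls N$, we can fix $\delta$ so that \eqref{boot} implies
\begin{equation}\label{near}
\|F-F_0\|_{L^\infty}\le d .
\end{equation}
The time derivatives of $\eta-x$ and $\vep(F-I)$ are $v$ and $\vep\nabla v$. So \eqref{boot} and \eqref{top} at $t=0$ give
\begin{equation}\label{low}
\tn{\eta-x}_m+\vep\tn{F-I}_m\ls1 .
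\end{equation}
In particular $F$, $\p F$ and $\nabla\rho$ are bounded, and Lemma \ref{Lcoer} applies with uniform constants. For $|\alpha|=m$, define remainders by
\[
f_\alpha=[\p^\alpha,\rho]v_t,\qquad \p^\alpha P=A\p^\alpha F+g_\alpha,\qquad \p^\alpha(B\D v)=B\p^\alpha\D v+h_\alpha .
\]

\begin{lemma}\label{Lrem}
We have $\|g_\alpha\|_0+\vep\|h_\alpha\|_0\ls1$ and $\|f_\alpha\|_0+\|\p_tg_\alpha\|_0+\|h_\alpha\|_0\ls1+N$. The same holds with $q$ in place of $P$, and with $B_\circ$ in place of $B$.
\end{lemma}

\begin{proof}
Put $Z=(\rho,F)$ and $X=1+\tn{F-I}_m$, so that $X\le1+N$ and $\vep X\ls1$. By \eqref{low} and Lemma \ref{Lprod}(ii), any smooth function $\Phi$ of $Z$ satisfies $\an\Phi_{m-1}\ls1$ and $\an\Phi_m\ls X$. Write $\p^\alpha=\p^\beta\p_i$, where $\p_i$ is a time or space derivative. Then
\begin{align*}
g_\alpha&=P_\rho\p^\alpha\rho+[\p^\beta,P'(Z)]\p_iZ,\qquad h_\alpha=[\p^\alpha,B]\D v,\\
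\p_tg_\alpha&=(P_\rho)_t\,\p^\alpha\rho+[\p_t\p^\beta,P'(Z)]\p_iZ-(P'(Z))_t\,\p^\alpha Z .
\end{align*}
By \eqref{low}, the pair $(\p Z,\D v)$ is $O(1)$ in $\tn\cdot_{m-2}$ and $O(X)$ in $\tn\cdot_{m-1}$. Lemma \ref{Lprod}(iii) now yields $\|g_\alpha\|_0\ls1$, $\|\p_tg_\alpha\|_0+\|h_\alpha\|_0\ls X$ and $\|f_\alpha\|_0\ls\tn v_m$. Only the smoothness of $P$ and $B$ has been used.
\end{proof}

\subsection{Tangential derivative estimates}
\begin{lemma}\label{Ltan}
For $\alpha\in\mathcal I$ we have $\sup_{[0,T]}\|\p^\alpha(F,v,q)\|_0^2+\vep\int_0^T\|\p^\alpha\nabla v\|_0^2\ls1$.
\end{lemma}

\begin{proof}
Tangential derivatives preserve the boundary conditions defining $V$, and also $\eta_3|_\Gamma=0$. Applying $\p^\alpha$ to \eqref{weak} therefore shows that $w=\p^\alpha\eta$ satisfies the hypotheses of Lemma \ref{Llin} with $(f,g,h)=(f_\alpha,g_\alpha,h_\alpha)$. We have $e(0)\le C_0$. By Lemma \ref{Lrem}, $\|g(0)\|_0\ls1$ and
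\[
\int_0^T\big(\|f\|_0+\|g_t\|_0+\vep\|h\|_0^2\big)\ls\int_0^T(1+N)\le2 .
\]
Thus $R\ls1$. Finally $\|\p^\alpha q\|_0\ls1+\|\p^\alpha F\|_0$, again by Lemma \ref{Lrem}.
\end{proof}

\subsection{Normal derivative estimates}
Let $N_k^2$ be the sum of $\|\p^\alpha(v,F,\vep\nabla v)\|_0^2$ over all $\alpha$ with $|\alpha|=m$ and $\alpha_3\le k$.

\begin{lemma}\label{Lnor}
For $0\le k\le m$ we have $\int_0^TN_k^2\ls1$.
\end{lemma}

\begin{proof}
Lemma \ref{Ltan} gives the case $k=0$. Let $|\alpha|=m$ and $\alpha_3=k\ge1$. Write $\p^\alpha=\p^\beta\p_3$ and $z=\p^\alpha\p_3\eta$. For $\p_j\in\{\p_t,\p_1,\p_2\}$ we have $\p^\alpha\p_j\eta=\p^\beta\p_j(Fe_3)$. Hence all components of $\p^\alpha(v,F,\vep\nabla v)$, except $z$ and $\vep z_t$, are bounded in $L^2$ by $N_{k-1}$.

With $S=P+\vep B_\circ\nabla v$, the equation gives
\[
\p^\alpha Se_3=\p^\beta(\rho v_t)-\p^\beta\p_1Se_1-\p^\beta\p_2Se_2 .
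\]
By Lemmas \ref{Lprod}(iii) and \ref{Lrem}, the right side is $O(1+N_{k-1})$ in $L^2$. The left side equals $\mathcal Az+\vep\mathcal Bz_t$ up to an error of the same size. Therefore
\begin{equation}\label{ode}
\vep\mathcal Bz_t+\mathcal Az=r,\qquad \|r\|_0\ls1+N_{k-1}.
\end{equation}
Multiplying by $z$ gives
\[
\frac\vep2\frac d{dt}(\mathcal Bz,z)+(\mathcal Az,z)=\Big(r+\frac\vep2\mathcal B_tz,\,z\Big).
\]
Here $\mathcal A,\mathcal B\ge cI$, $\vep\|\mathcal B_tz\|_0\ls1$ by \eqref{low}, and $\vep\|z(0)\|_0^2\le C_0$. So $\int_0^T\|z\|_0^2\ls1+\int_0^TN_{k-1}^2$. By \eqref{ode}, $\vep z_t$ obeys the same bound. The lemma follows by induction on $k$.
\end{proof}

\subsection{Proof of Proposition \ref{Pmain}}
By \eqref{low}, $N\ls1+N_m$, so $\int_0^TN^2\ls1$. Moreover,
\[
\frac d{dt}\,\vep\tn{F-I}_m^2\le2\tn{F-I}_m\tn{\vep\nabla v}_m\le N^2 .
\]
With \eqref{top} at $t=0$, this bounds $\vep\tn{\nabla^2\eta}_{m-1}^2$. The other terms of \eqref{energy} are bounded by \eqref{low} and Lemma \ref{Ltan}.\qed

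\section{Proof of Theorems}

\subsection{Local existence for fixed viscosity}
For fixed $\vep$ the equation is parabolic in $v$, and it can be solved by freezing the coefficients.

\begin{lemma}\label{Lex}
Fix $\vep\in(0,1]$, $K\ge1$, and $\rho$ as in \eqref{H}. Suppose that the data satisfy \eqref{compat}, $\eta_{0,3}|_\Gamma=0$, $J_0\ge c_0/2$ and $\tn{\eta-x}_{m+1}(0)\le K$. Then a regular solution with $\p_t^jv(0)=v^{(j)}$, $j\le m$, exists on $[0,\tau]$ for some $\tau=\tau(\vep,K)>0$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\vep$ and $K$, but not on $\tau\le1$. Put $B_0=B(F_0)$. For a given $v$, let $F=F_0+\int_0^t\nabla v$ and
\[
G[v]=P(\rho,F)+\vep(B(F)-B_0)\D v .
\]
Then \eqref{weak} says that $u=v$ solves
\begin{equation}\label{frozen}
u(t)\in V,\qquad(\rho u_t,\phi)+\vep(B_0\D u,\D\phi)+(G[v],\D\phi)=0 .
\end{equation}
We write $G=(G^0,G^1)$ for the parts paired with $\phi$ and with $\nabla\phi$.

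\emph{Step 1: a starting point.} If $u\in V$ and $\vep(B_0\D u,\D\phi)+(G,\D\phi)=0$ for all test functions, then
\begin{equation}\label{ell}
\|u\|_{k+1}\ls\|u\|_1+\|G^0\|_{k-1}+\|\nabla G^1\|_{k-1},\qquad1\le k\le m .
\end{equation}
This is the usual elliptic regularity. For $k=1$, tangential difference quotients and \eqref{gB} bound $\p_1u$ and $\p_2u$ in $H^1$. For $k\ge2$, apply the case $k-1$ to $\p_1u$ and $\p_2u$, noting that $\|(\nabla B_0)\D u\|_{k-1}\ls\|u\|_k$. In each case $\p_3^2u$ is then read off from the equation, because $\mathcal B$ is invertible.

For $j<m$, the function $G_j=\p_t^jG[v](0)$ is determined by the data. Since $B(F)-B_0$ vanishes at $t=0$, Lemma \ref{Lprod}(ii) and (iii) bound $G_j^0$ and $\nabla G_j^1$ in $H^{m-1-j}$. Thus \eqref{compat} and \eqref{ell} give $\|v^{(j)}\|_{m+1-j}\ls1$. By (F3), there is $v^*$ with $\|v^*\|_{H^{m+1}(Q_1)}\ls1$ and $\p_t^jv^*(0)=v^{(j)}$ for $j<m$. Set
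\[
\|v\|_*=\|\D v\|_{H^m(Q_\tau)},\qquad \mathcal S=\{v:\|v\|_*\le M,\ \p_t^jv(0)=v^{(j)}\text{ for }j<m\}.
\]
This is a complete metric space, and it contains $v^*$ if $M\ge1$ is large. We take $\sqrt\tau M$ small. Then, for $v\in\mathcal S$,
\[
\tn{F-I}_m+\tn{\D v}_{m-1}\ls1,\qquad\|F-F_0\|_{L^\infty}\ls\sqrt\tau M,
\]
and $F$ stays in a ball about $F_0$ on which the determinant is at least $c_0/4$.

\emph{Step 2: the linear problem.} Let $v\in\mathcal S$ and $G=G[v]$. By (F2) there is $z\in L^2(0,\tau;V)$ with
\[
\tfrac d{dt}(\rho z,\phi)+\vep(B_0\D z,\D\phi)+(\p_t^mG,\D\phi)=0,\qquad z(0)=v^{(m)} .
\]
Let $u=\mathcal Tv\in H^m(0,\tau;V)$ be given by $\p_t^mu=z$ and $\p_t^ju(0)=v^{(j)}$ for $j<m$. Integrate the last equation $m$ times. The constants of integration vanish by \eqref{compat}, so $u$ solves \eqref{frozen}. Apply \eqref{ell} with $k=m-j$ to $\p_t^ju$, successively for $j=m-1,\dots,0$, counting $\rho\p_t^{j+1}u$ as part of the source. This gives
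\[
\|\mathcal Tv\|_*\ls1+\|G^0\|_{L^2(Q_\tau)}+\|\p G\|_{H^{m-1}(Q_\tau)} .
\]
For differences the initial values vanish, and we get $\|\mathcal Tv-\mathcal Tv'\|_*\ls\|G[v]-G[v']\|_{H^m(Q_\tau)}$. In particular $\|v^*\|_*$ and $\|\mathcal Tv^*\|_*$ are bounded by a constant $C_*\ge1$ independent of $M$ and $\tau$.

\emph{Step 3: contraction.} For $v,v'\in\mathcal S$, integration in time gives
\[
\tn{F-F'}_m+\tn{\D(v-v')}_{m-1}\ls\sqrt\tau\,\|v-v'\|_* .
\]
Write
\[
G[v]-G[v']=P(\rho,F)-P(\rho,F')+\vep(B(F)-B(F'))\D v'+\vep(B(F)-B_0)\D(v-v').
\]
We use Lemma \ref{Lprod}(i) and (ii) for the differences of $P$ and $B$, and Lemma \ref{Lprod}(iii) for the last term:
\[
\tn{G[v]-G[v']}_m\ls\tn{F-F'}_m(1+\tn{\D v'}_m)+\sqrt\tau M\tn{\D(v-v')}_m+\tn{\D(v-v')}_{m-1}.
\]
Hence $\|\mathcal Tv-\mathcal Tv'\|_*\le C\sqrt\tau M\|v-v'\|_*$. Choose $M=2C_*$, and then $\tau$ so small that also $C\sqrt\tau M\le1/4$. Then $\mathcal T$ is a contraction of $\mathcal S$ into itself. Its fixed point is the required solution.
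\end{proof}

\subsection{Comparison of two solutions}
\begin{lemma}\label{Lcomp}
Let $\eta$ and $\eta'$ solve \eqref{weak} on $[0,T]$, $T\le1$, in the class \eqref{class}, with viscosities $\vep,\vep'\in[0,1]$ and densities $\rho,\rho'$ as in \eqref{H}. Suppose that $\det(sF+(1-s)F')\ge c>0$ for $0\le s\le1$. Then $w=\eta-\eta'$ satisfies
\[
\sup_{[0,T]}\big(\|w\|_1+\|w_t\|_0\big)\le C\Big(\|w(0)\|_1+\|w_t(0)\|_0+\|\rho-\rho'\|_0+|\vep-\vep'|\sup_{[0,T]}\tn{\eta'-x}_3\Big).
\]
The last term is omitted if $\vep=\vep'$. The constant depends on $c$ and on the $W^{2,\infty}$ norms of $\eta-x$ and $\eta'-x$.
\end{lemma}

\begin{proof}
Subtracting the two equations gives \eqref{lin} with $B=B(F)$ and
\begin{gather*}
A=\int_0^1P_F(\rho,F'+s\nabla w)\,ds,\qquad f=(\rho-\rho')v_t',\qquad h=(B(F)-B(F'))\D v',\\
g=P(\rho,F')-P(\rho',F')+(\vep-\vep')B(F')\D v' .
\end{gather*}
Lemma \ref{Lcoer}, applied to each map $\eta'+sw$, gives \eqref{gA}. The $L^2$ norms of $f$, $g$ and $g_t$ are bounded by the last two terms of the claimed inequality, and $\|h\|_0\le C\|w\|_1$. Apply Lemma \ref{Llin} on each interval $[0,t]$, and then Gronwall's inequality.
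\end{proof}

This proves uniqueness in the class \eqref{class} for every $\vep\in[0,1]$. Indeed, if two solutions agree up to some time, their gradients remain uniformly close for a while afterwards. Lemma \ref{Lcomp} shows that they continue to agree.

\subsection{Proof of Theorem \ref{T1}}
Let $T_0=\min\{1,\delta^2/(4C_1)\}$. By \eqref{top} and Lemma \ref{Lex}, a regular solution exists on some interval $[0,T]$ with $T\le T_0$. Consider any such interval. Whenever $\int_0^tN\le\delta$, Proposition \ref{Pmain} gives
\[
\int_0^tN\le\Big(t\int_0^tN^2\Big)^{1/2}\le(T_0C_1)^{1/2}\le\delta/2 .
\]
By continuity \eqref{boot} holds, and so $\E^\vep\le C_1$ on $[0,T]$.

At time $T$ we have $J\ge c_0/2$ by \eqref{near} and $\tn{\eta-x}_{m+1}^2\ls1/\vep$ by \eqref{top}. Condition \eqref{compat} holds there because $\eta$ is a regular solution. Lemma \ref{Lex} therefore extends $\eta$ by a time step independent of $T$. The extension is regular, since the time derivatives match at $T$. After finitely many steps we reach $T_0$.\qed

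\subsection{Proof of Theorem \ref{T2}}
Interpolation with \eqref{H} shows that $\eta_0^\vep-\eta_0\to0$ and $\rho^\vep-\rho\to0$ in $H^{m-1}$, hence also in $W^{1,\infty}$. For small $\vep$ and $\vep'$, \eqref{near} thus places both $F^\vep$ and $F^{\vep'}$ within distance $2d$ of $F_0^\vep$. So Lemma \ref{Lcomp} applies with uniform constants, and $\eta^\vep-x$ is Cauchy in $H^1(Q)$ as $\vep\to0$, where $Q=Q_{T_0}$. By Theorem \ref{T1} this family is bounded in $H^{m+1}(Q)$. For $w=\eta^\vep-\eta^{\vep'}$, integration in time and interpolation give
\[
\sup_{[0,T_0]}\tn w_m^2\ls\|w\|_{H^m(Q)}\|w\|_{H^{m+1}(Q)}\ls\|w\|_{H^1(Q)}^{1/m}\longrightarrow0 .
\]
Hence the whole family has a limit $\eta$, and \eqref{conv} holds. Letting $\vep'\to0$ in Lemma \ref{Lcomp} gives \eqref{rate}.

Since $m\ge4$, the derivatives of order at most two converge uniformly. So $\eta\in C^2$, it lies in the class \eqref{class}, and it satisfies \eqref{weak} with $\vep=0$. It is therefore the unique classical solution of the elastodynamic problem.

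Finally, weak lower semicontinuity gives $\E^0(t)\le C_1$ for almost every $t$. The derivatives appearing in $\E^0$ are continuous in $t$ as distributions on $\Omega$; for $\p_t^mv$ this follows from the equation. So the bound holds for every $t\in[0,T_0]$.\qed

\begin{thebibliography}{99}

\bibitem{CLLM} Y. Cai, Z. Lei, F. Lin and N. Masmoudi, Vanishing viscosity limit for incompressible viscoelasticity in two dimensions, \emph{Comm. Pure Appl. Math.} 72 (2019), 2063--2120.

\bibitem{DH} C. M. Dafermos and W. J. Hrusa, Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics, \emph{Arch. Rational Mech. Anal.} 87 (1985), 267--292.

\bibitem{GL} X. Gu and Z. Lei, Local well-posedness of free-boundary incompressible elastodynamics with surface tension via vanishing viscosity limit, \emph{Arch. Ration. Mech. Anal.} 245 (2022); arXiv:2008.13354.

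\bibitem{GWX} X. Gu, D. Wang and F. Xie, Vanishing viscosity limits of compressible viscoelastic equations in half space, arXiv:2307.08248.

\bibitem{LT} C. Lattanzio and A. E. Tzavaras, Structural properties of stress relaxation and convergence from viscoelasticity to polyconvex elastodynamics, \emph{Arch. Ration. Mech. Anal.} 180 (2006), 449--492.

\bibitem{LM} M. Lewicka and P. B. Mucha, A local existence result for a system of viscoelasticity with physical viscosity, \emph{Evol. Equ. Control Theory} 2 (2013), 337--353.

\bibitem{LWXZ} S. Li, D. Wang, F. Xie and Z. Zhang, Effects of elasticity on the stability of viscoelastic boundary layers, arXiv:2611.20525.

\bibitem{LiMa} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{MR} N. Masmoudi and F. Rousset, Uniform regularity for the Navier--Stokes equation with Navier boundary condition, \emph{Arch. Ration. Mech. Anal.} 203 (2012), 529--575.

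\bibitem{WX} D. Wang and F. Xie, Inviscid limit of compressible viscoelastic equations with the no-slip boundary condition, arXiv:2106.08517.

\end{thebibliography}

\end{document}
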